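\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cube}{\{0,1\}^n}
\newcommand{\NN}{\operatorname{NN}}
\newcommand{\BNN}{\operatorname{BNN}}
\newcommand{\WNN}{\operatorname{BNN}_{\leq}}
\newcommand{\MP}{\operatorname{mp}}
\newcommand{\dist}{d_H}
\newcommand{\wt}[1]{\lvert #1\rvert}

\title{Ties and Forgetting in Nearest-Neighbour Representations\\
of Boolean Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much a nearest-neighbour representation of a Boolean function
can grow when a variable is forgotten, that is, existentially quantified, or
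when variables are fixed.

\v{C}epek and Gli\v{s}i\'c conjectured that, for prototypes in the Boolean
cube, a single variable can be forgotten in polynomial time. We disprove this.
Forgetting one variable can take a function with $O(n)$ prototypes to a
function of $n$ variables for which all $2^n$ points must be prototypes.
Exponential growth can start from four prototypes, but not from three. The
proofs use an exact equivalence between forgetting a variable and resolving
distance ties in favour of one label.

Fixing variables is less costly. If $k$ variables are fixed and $n$ remain,
the worst-case growth factor is $\Theta\bigl(\binom nk\bigr)$ for
$k\leq n/\log_2n$. Our algorithm for $k=1$ proves the companion conjecture of
the same authors.

Finally, with prototypes anywhere in Euclidean space, fixing any number of
variables at most doubles the size, and forgetting one variable has at most
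quadratic cost. Both facts follow from an equivalence with min-plus polynomial
threshold functions, which answers a question of DiCicco, Podolskii, and
Reichman.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:introduction}

A Boolean function can be stored as a list of labelled points of the cube,
called prototypes, from which the value at any input is read off a nearest
prototype. The list must be unambiguous: no input may have nearest prototypes
of both labels. We write $\BNN(f)$ for the length of a shortest such list, and
$\NN(f)$ for the corresponding length when the prototypes may be real vectors.
For the list to be useful as a data structure, it should remain short under
simple operations on the function. Two basic operations are
\emph{conditioning}, which fixes the values of some variables, and
\emph{forgetting}, which replaces $f(z,x)$ by
\[
 (\exists z\,f)(x)=f(0,x)\vee f(1,x).
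\]

These complexity measures were introduced by Hajnal, Liu, and Tur\'an
\cite{HLT22}. DiCicco, Podolskii, and Reichman \cite{DPR25} related them to
threshold circuits, and Anthony \cite{Ant26} determined $\BNN$ for symmetric
threshold functions, in terms of covering numbers, and asymptotically for
random functions. \v{C}epek and Gli\v{s}i\'c \cite{CG24} placed Boolean
representations in the knowledge-compilation map of Darwiche and Marquis
\cite{DM02}. They showed that fixing or forgetting a linear number of
variables can increase the size exponentially, and they settled every standard
transformation in the map except the forgetting of a single variable. They
conjectured that this transformation, and conditioning on a single variable,
can both be carried out in polynomial time \cite[Section~4]{CG24}.

Our main result is that the conjecture on forgetting fails by the largest
possible amount. For every $n\geq9$ there is a function $f$ of $n+1$ variables
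with
\[
 \BNN(f)\leq40n,\qquad \BNN(\exists z\,f)=2^n
\]
(Corollary~\ref{cor:forgetting}). The first bound cannot be replaced by
$o(n)$. If exponential growth is all that is required, then a constant number
of prototypes is enough, and we find the least such constant. There are
functions with
\[
 \BNN(f)=4,\qquad \BNN(\exists z\,f)\geq2^{n/20-1},
\]
whereas $\BNN(f)\leq3$ implies $\BNN(\exists z\,f)\leq3(n+1)$
(Corollary~\ref{cor:four}).

The cause of this growth is the ban on ties. We show that the functions
obtained by forgetting one variable from a representation with $s$ prototypes
are exactly those computed by $s$ prototypes when ties are awarded to the
positive label. A familiar instance is majority on an even number of
variables, which needs two prototypes if ties are so awarded and $n/2+2$ if
they are banned \cite{HLT22,DPR25}. Our results widen this linear gap to an
exponential one.

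The lower bounds use a conservation law. In an unambiguous representation,
adjacent points with different values are equally far from the prototype set.
This extends the closure property in \cite[Proposition~4.1]{Ant26}, which is
the case of distance zero. When ties are permitted, the distance can change by
one across such an edge. We arrange for these changes to accumulate along
paths on which the value alternates, so that the paths lead from points that
must be close to a prototype to a large part of the cube.

For conditioning the conjecture is true. Fixing $k$ variables, with $n$
remaining, multiplies the size by at most $\sum_{j\leq k}\binom nj$, and the
new representation is easy to compute. This factor is sharp up to an absolute
constant for $k\leq n/\log_2n$. We also observe that a conjecture of
\cite{CG24} about decision diagrams follows by combining two known results.

Real prototypes suffer neither kind of growth. The class of functions with
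polynomially many real prototypes is contained in the class of polynomial-size
min-plus polynomial threshold functions, and it was left open in \cite{DPR25}
whether the containment is proper. We prove that the two size measures agree
within a factor of two, so the classes coincide.

Section~\ref{sec:definitions} fixes notation and
Section~\ref{sec:structure} contains the two general tools.
Sections~\ref{sec:forgetting} and~\ref{sec:few} concern forgetting,
Section~\ref{sec:conditioning} conditioning and succinctness, and
Section~\ref{sec:real} real prototypes. Section~\ref{sec:open} lists some
remaining questions.

\section{Definitions and notation}
\label{sec:definitions}

We write $\dist$ for Hamming distance, $\wt x$ for Hamming weight, $e_i$ for
the $i$th unit vector, and $\oplus$ for addition modulo two. The distance from
a point to a set is the least distance to a member, and is $+\infty$ for the
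empty set. A Hamming ball of radius $r$ in $\cube$ has
\[
 V(n,r)=\sum_{j=0}^r\binom nj
\]
points. For $0\leq\alpha\leq1/2$ and $r\leq\alpha n$ we have the standard
estimate $V(n,r)\leq2^{H_2(\alpha)n}$, where $H_2$ is the binary entropy
function.

A \emph{representation} of $f:\cube\to\{0,1\}$ is a pair $(P,N)$ of disjoint
subsets of $\cube$ such that, for all $x\in\cube$,
\[
 \dist(x,P)<\dist(x,N)\ \text{ if }f(x)=1,\qquad
 \dist(x,N)<\dist(x,P)\ \text{ if }f(x)=0.
\]
Members of $P$ are positive prototypes and members of $N$ are negative
prototypes; we also call a point positive or negative according to its value.
The size of the pair is $|P|+|N|$, and $\BNN(f)$ is the least size of a
representation. Allowing $P,N\subseteq\mathbb R^n$, with Euclidean distance,
defines $\NN(f)$. Prototypes are Boolean until Section~\ref{sec:real}.

A \emph{weak representation} of $g:\cube\to\{0,1\}$ is a pair $(P,N)$ of
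subsets of $\cube$, not both empty and not necessarily disjoint, such that
\[
 g(x)=1\quad\Longleftrightarrow\quad\dist(x,P)\leq\dist(x,N).
\]
The least value of $|P|+|N|$ is denoted by $\WNN(g)$. Every such pair is a weak
representation of exactly one function.

If $f$ is a function on $\{0,1\}^k\times\cube$ and $\rho\in\{0,1\}^k$, then
$f|_\rho$ is the function $x\mapsto f(\rho,x)$. Both $f|_\rho$ and
$\exists z\,f$ are regarded as functions of the remaining variables only;
Remark~\ref{rem:dummy} shows that this convention does not affect our answers
to the conjectures.

The following observation will supply representations with no further
checking.

\begin{lemma}\label{lem:parity}
Let $P,N\subseteq\cube$, not both empty. If the weights of all points of $P$
have one parity and the weights of all points of $N$ have the other, then
$(P,N)$ is a representation of some function.
\end{lemma}

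\begin{proof}
We have $\dist(x,p)\equiv\wt x+\wt p\pmod2$. Hence no point is equally far from
a member of $P$ and a member of $N$.
\end{proof}

\section{Structural constraints}
\label{sec:structure}

\subsection{Levels of bichromatic components}

Following \cite{Ant26}, call an edge of the cube \emph{bichromatic} if $f$ takes
different values at its ends. The \emph{bichromatic components} of $f$ are the
connected components of the graph on $\cube$ formed by these edges. A point is
\emph{isolated} if all $n$ edges at it are bichromatic.

\begin{lemma}[Conservation of distance]\label{lem:level}
Let $S=P\cup N$ be the prototype set of a representation of $f$, and suppose
that the edge from $x$ to $y=x\oplus e_i$ is bichromatic. Then:
\begin{enumerate}
 \item $\dist(x,S)=\dist(y,S)$;
 \item every prototype $p$ nearest to $x$ satisfies $p_i=x_i$.
\end{enumerate}
\end{lemma}

Part~1 with $\dist(x,S)=0$ is \cite[Proposition~4.1]{Ant26}, which in turn
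generalises the treatment of parity in \cite{HLT22}. Part~2 is the containment
argument of \cite[proof of Theorem~4(c)]{HLT22} and \cite[Lemma~4.3]{Ant26},
applied to a single edge.

\begin{proof}
Let $p$ be nearest to $x$. Its label is $f(x)\neq f(y)$, so it is not nearest
to $y$. Therefore
\[
 \dist(y,S)<\dist(y,p)\leq\dist(x,S)+1.
\]
This gives $\dist(y,S)\leq\dist(x,S)$, and Part~1 follows by symmetry. The
first inequality now reads $\dist(x,p)<\dist(y,p)$, which means that
$p_i=x_i$.
\end{proof}

Thus all points of a bichromatic component are at the same distance from $S$.
We call this distance the \emph{level} of the component in the given
representation.

\begin{corollary}\label{cor:level}
Let $S$ be the prototype set of a representation of $f$, and let $K$ be a
bichromatic component of level $\ell$. Then $|S|\geq|K|/V(n,\ell)$. If $K$
contains an isolated point, then $\ell=0$ and $K\subseteq S$.
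\end{corollary}

\begin{proof}
The balls of radius $\ell$ about the prototypes cover $K$. By Part~2 of
Lemma~\ref{lem:level}, a prototype nearest to an isolated point agrees with
that point in every coordinate.
\end{proof}

\subsection{Removing penalties}

Our upper bounds pass through classifiers in which a fixed penalty is added to
the distance from each prototype. Small penalties can be removed by replacing
the prototypes with balls of suitable radii.

\begin{lemma}\label{lem:penalty}
Let $p_1,\ldots,p_s\in\cube$, not necessarily distinct, have labels
$\lambda_j\in\{0,1\}$ and penalties $a_j\in\{0,\ldots,k\}$. Put
\[
 E(x)=\min_{1\leq j\leq s}\bigl(\dist(x,p_j)+a_j\bigr),
\]
and suppose that every index $j$ attaining this minimum has $\lambda_j=g(x)$.
Then the set $S=\{x:E(x)\leq k\}$, labelled by $g$, is a representation of $g$.
In particular, $\BNN(g)\leq s\,V(n,k)$.
\end{lemma}

\begin{proof}
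The set $S$ is the union of the balls of radius $k-a_j$ about the points $p_j$.
This gives the size bound, and the points of $S$ are classified correctly.

Let $x\notin S$, and let $y$ be any point of $S$ nearest to $x$. If $i$ attains
the minimum at $x$, then the ball of radius $k-a_i$ about $p_i$ is at distance
$E(x)-k$ from $x$. Hence $\dist(x,y)\leq E(x)-k$. Now let $j$ attain the
minimum at $y$. Then
\[
 \dist(x,p_j)+a_j\leq\dist(x,y)+E(y)\leq E(x),
\]
so $j$ also attains the minimum at $x$. It follows that
$g(y)=\lambda_j=g(x)$.
\end{proof}

\section{Forgetting one variable}
\label{sec:forgetting}

\subsection{An exact reduction to ties}

\begin{theorem}[Projection formula]\label{thm:projection}
For every $g:\cube\to\{0,1\}$,
\[
 \WNN(g)=\min\{\BNN(f):\exists z\,f=g\},
\]
where $f$ ranges over the Boolean functions on $\{0,1\}\times\cube$.
\end{theorem}

\begin{proof}
Let $(P,N)$ represent $f$, and obtain $P'$ and $N'$ by deleting the coordinate
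$z$ from every prototype. We claim that $(P',N')$ is a weak representation of
$\exists z\,f$. Fix $x$. If $\dist(x,P')\leq\dist(x,N')$, choose $z$ so that
$\dist((z,x),P)=\dist(x,P')$. Then
\[
 \dist((z,x),P)\leq\dist(x,N')\leq\dist((z,x),N),
\]
which rules out $f(z,x)=0$. If instead $\dist(x,P')\geq\dist(x,N')+1$, then for
both values of $z$,
\[
 \dist((z,x),N)\leq\dist(x,N')+1\leq\dist(x,P')\leq\dist((z,x),P),
\]
which rules out $f(z,x)=1$. This proves the claim, and shows that
$\WNN(\exists z\,f)\leq\BNN(f)$.

Conversely, take a weak representation $(P',N')$ of $g$. Prefix each point of
$P'$ with the bit that makes its weight odd, and each point of $N'$ with the
bit that makes its weight even. By Lemma~\ref{lem:parity}, the resulting pair
represents some function $f$. It has the same size as $(P',N')$, and
$\exists z\,f=g$ by the claim.
\end{proof}

The problem is therefore to compare $\BNN$ with $\WNN$.

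\subsection{A function that needs the whole cube}

\begin{theorem}[Maximal cost of ties]\label{thm:maximal}
For every $n\geq9$ there is a function $g:\cube\to\{0,1\}$ with
\[
 \WNN(g)\leq40n\qquad\text{and}\qquad\BNN(g)=2^n.
\]
\end{theorem}

\begin{proof}
The function will agree at most points with a parity function on $O(\log n)$
coordinates. For each of the other coordinates we insert a local modification,
containing a tie, through which a bichromatic path can change that coordinate.
Two further modifications create isolated points.

Let $c$ be the integer with $8n\leq2^c<16n$, and put $m=n-c-1$. Since $n\geq9$,
we have $c\geq7$ and $m\geq1$. Write a point as $(u,v,y)$, where
$u\in\{0,1\}^c$, $v\in\{0,1\}$, and $y\in\{0,1\}^m$, and call $(u,v)$ its
\emph{control part}. Put $\bar v=1-v$ and $u^+=u\oplus e_1$. Let $h(u)=1$ if
$\wt u$ is even, and $h(u)=0$ otherwise.

Call $u$ a \emph{site} if $u_1=0$ and $\wt u$ is even. There are
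$2^{c-2}\geq2m+2$ sites. Choose two sites $b_0,b_1$ at distance four, and $2m$
further distinct sites $a_{v,i}$, for $v\in\{0,1\}$ and $1\leq i\leq m$. Let
$g$ be the function weakly represented by the following prototypes.
\begin{enumerate}
 \item[(a)] Every point $(u,v,0^m)$ is a \emph{base} prototype. Its label is
 $h(u)$, except that $(b_0,1,0^m)$ and $(b_1,0,0^m)$ are negative.
 \item[(b)] For all $v$ and $i$, the point $(a_{v,i},v,e_i)$ is a negative
 prototype.
 \item[(c)] For all $v$ and $i$, the points $(b_v,v,e_i)$ and
 $(b_v^+,\bar v,e_i)$ are negative prototypes, and $(b_v,\bar v,e_i)$ is a
 positive prototype.
\end{enumerate}
Their number is $2^{c+1}+8m<40n$. Call a point $(u,v,y)$ \emph{exceptional} if
$g(u,v,y)\neq h(u)$, and \emph{ordinary} otherwise.

\medskip\noindent
\emph{Claim 1.} The exceptional points are precisely the following, where $v$
ranges over $\{0,1\}$:
\begin{enumerate}
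 \item[(E1)] $(a_{v,i},v,y)$ with $y_i=1$;
 \item[(E2)] $(b_v,v,y)$ with $y\neq0^m$;
 \item[(E3)] $(b_v,\bar v,0^m)$;
 \item[(E4)] $(u,\bar v,y)$ with $y\neq0^m$, $\dist(u,b_v)=1$, and
 $u\neq b_v^+$.
\end{enumerate}

Fix a point $(u,v,y)$. Call a prototype with last part $e_i$ \emph{active} if
$y_i=1$. The distance from $(u,v,y)$ to a prototype is the distance between
their control parts, plus $\wt y-1$ for an active prototype, $\wt y$ for a base
prototype, and $\wt y+1$ for any other.

Suppose first that some active prototype has control part $(u,v)$. The active
prototypes with this control part are then the nearest ones, and they share a
label. By inspection of (b) and (c), this label differs from $h(u)$ exactly in
cases (E1) and (E2).

Suppose instead that there is no such prototype. The nearest prototypes are
then $(u,v,0^m)$ and the active prototypes whose control parts are adjacent to
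$(u,v)$. The value of $g$ is $1$ exactly when one of these is positive. If
$y=0^m$, nothing is active and we obtain (E3). If $y\neq0^m$, each of the six
control parts in (c) has an active prototype, so $(u,v)$ is not one of them and
its base prototype has label $h(u)$. The point is therefore exceptional exactly
when $h(u)=0$ and $(u,v)$ is adjacent to $(b_0,1)$ or $(b_1,0)$. This is (E4),
and Claim~1 is proved.

We need two consequences of the list. First, every point with $u_1=1$ is
ordinary. Second, $(u,0,y)$ and $(u,1,y)$ are never both exceptional. For a
site $u$ this is read off from (E1)--(E3). For $u$ of odd weight it holds
because $b_0$ and $b_1$ have no common neighbour.

\medskip\noindent
\emph{Claim 2.} Every point lies in the bichromatic component of
$(b_0,0,0^m)$ or in that of $(b_1,1,0^m)$.

Say that two points are \emph{linked} if they lie in the same bichromatic
component. For each $v$ and $y$, let
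\[
 C(v,y)=\{(u,v,y):u_1=1\}.
\]
On this subcube $g$ equals $h(u)$, so all its points are linked. An ordinary
point $(u,v,y)$ with $u_1=0$ is joined by a bichromatic edge to $(u^+,v,y)$.
An exceptional point $(u,v,y)$ is joined by a bichromatic edge to the ordinary
point $(u,\bar v,y)$. Thus an ordinary point $(u,v,y)$ is linked to $C(v,y)$,
and an exceptional one is linked to $C(\bar v,y)$.

If $y_i=0$, then $(a_{v,i},v,y)$ is ordinary and $(a_{v,i},v,y\oplus e_i)$ is
exceptional, so the edge between them is bichromatic. It links $C(v,y)$ to
$C(\bar v,y\oplus e_i)$. As $v$ is arbitrary, the same conclusion holds when
$y_i=1$. Changing the coordinates of $y$ one at a time, we find that every
$C(v,y)$ is linked to $C(0,0^m)$ or $C(1,0^m)$. Finally, $(b_v,v,0^m)$ is
ordinary, and hence linked to $C(v,0^m)$. This proves Claim~2.

\medskip\noindent
\emph{Claim 3.} For each $v$, the point $(b_v,v,0^m)$ is isolated.

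This point is positive. Its neighbours $(u,v,0^m)$ are ordinary and have $\wt u$
odd, so they are negative. Its neighbour $(b_v,\bar v,0^m)$ is negative by
(E3), and its neighbours $(b_v,v,e_i)$ are negative by (E2). This proves
Claim~3.

\medskip
By Claims~2 and~3, every bichromatic component of $g$ contains an isolated
point. Corollary~\ref{cor:level} now shows that every representation of $g$
uses all $2^n$ points.
\end{proof}

Together with Theorem~\ref{thm:projection}, this disproves the conjecture on
forgetting. No complexity-theoretic assumption is involved, since the output
is too large to write down.

\begin{corollary}\label{cor:forgetting}
For every $n\geq9$ there is a function $f$ of $n+1$ variables with
$\BNN(f)\leq40n$ and $\BNN(\exists z\,f)=2^n$.
\end{corollary}

The linear number of prototypes is necessary for the extreme value $2^n$.

\begin{proposition}\label{prop:linear}
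If $g:\cube\to\{0,1\}$ has $\BNN(g)=2^n$, then $\WNN(g)\geq n/2$.
\end{proposition}

\begin{proof}
We first show, by the argument of \cite[Lemma~7.2]{Ant26}, that $g$ has an
isolated point. Suppose not, and let $K$ be a bichromatic component. Every
$x\in K$ has a neighbour with the same value. This neighbour lies outside $K$,
because $g(x)+\wt x$ is constant modulo two on $K$. All neighbours of $x$ with
the other value lie in $K$. Hence $\cube\setminus K$, labelled by $g$,
represents $g$, contrary to $\BNN(g)=2^n$.

Let $x$ be isolated, and take any weak representation. Then $x$ is a prototype
with label $g(x)$. Otherwise, a step from $x$ towards a nearest prototype with
that label would reduce the distance to that label by one, and the distance to
the other label by at most one, so it would preserve the value of $g$.

If $x$ is positive, each of its $n$ neighbours must be a negative prototype.
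If $x$ is negative, then $x\notin P$, and each neighbour of $x$ is within
distance one of $P$. A point other than $x$ is within distance one of at most
two neighbours of $x$, so $|P|\geq n/2$.
\end{proof}

\section{Representations with few prototypes}
\label{sec:few}

\subsection{Three prototypes}

Ties can be removed cheaply unless each label has prototypes of both parities.

\begin{proposition}\label{prop:three}
Let $(P,N)$ be a weak representation of $g$ of size $s$. If the weights of all
points of $P$ have the same parity, or the weights of all points of $N$ have
the same parity, then $\BNN(g)\leq(n+1)s$. In particular, this holds whenever
$s\leq3$.
\end{proposition}

\begin{proof}
We choose penalties in $\{0,1\}$ so that, for $p\in P$ and $q\in N$,
\begin{equation}\label{eq:penalties}
 a(q)-a(p)=
 \begin{cases}
  1,&\wt p\equiv\wt q\pmod2,\\
  0,&\text{otherwise}.
 \end{cases}
\end{equation}
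We may assume that $P$ and $N$ are non-empty, since otherwise $g$ is constant.
If the points of $P$ have one parity, put $a(p)=0$ and let
\eqref{eq:penalties} define $a(q)$. If the points of $N$ have one parity, put
$a(q)=1$ and let \eqref{eq:penalties} define $a(p)$.

The penalised distances $\dist(x,p)+a(p)$ and $\dist(x,q)+a(q)$ now have
opposite parities, and the first is the smaller exactly when
$\dist(x,p)\leq\dist(x,q)$. Thus every prototype minimising the penalised
distance has label $g(x)$, and Lemma~\ref{lem:penalty} applies with $k=1$.
When $s\leq3$, one of the labels has at most one prototype.
\end{proof}

\subsection{Four prototypes}

In this subsection we identify a point with its support. Let $n=4m+2$, and
partition the coordinates into blocks $B_1,B_2,B_3,B_4$ of sizes
$m,m,m+1,m+1$. Put $w_j(x)=|x\cap B_j|$. The \emph{leader} of $x$ is the least
$j$ for which $w_j(x)$ is largest. Define
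\[
 g_m(x)=1\quad\Longleftrightarrow\quad\text{the leader of $x$ is $1$ or $3$}.
\]

\begin{theorem}[Four prototypes]\label{thm:four}
For every $m\geq1$, $\WNN(g_m)\leq4$. For all sufficiently large $m$,
\[
 \BNN(g_m)\geq2^{n/20-1}.
\]
\end{theorem}

\begin{proof}
Take $P=\{B_1,B_3\}$ and $N=\{B_2,B_4\}$, and write
\[
 d_j=\dist(x,B_j)=\wt x+|B_j|-2w_j(x).
\]
If the leader is $1$, then $d_1\leq d_2,d_4$. If it is $2$, then
$d_2<d_1,d_3$. If it is $3$, then $d_3<d_2$ and $d_3\leq d_4$. If it is $4$,
then $d_4<d_1,d_3$. Hence $(P,N)$ is a weak representation of $g_m$.

For the lower bound, we show that the bichromatic component $K$ of the origin
is large, and then distinguish two cases according to the shape of a prototype
nearest to the origin. Let $x$ have the same weight $w\geq1$ in all four
blocks, so that its leader is $1$. Delete one element from each of
$B_1,B_2,B_3,B_4$, in that order. The successive leaders are $2,3,4,1$, so all
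four edges are bichromatic, and the common weight is now $w-1$. By induction,
$x\in K$. Taking $w=\lfloor m/2\rfloor$ gives
\begin{equation}\label{eq:K}
 |K|\geq\binom m{\lfloor m/2\rfloor}^4\geq\frac{2^{n-2}}{(m+1)^4}.
\end{equation}

Let $S$ be the prototype set of a representation of $g_m$, let $\ell$ be the
level of $K$, and let $p$ be a prototype nearest to the origin. The origin is
positive. Hence $p$ is positive, $\wt p=\ell$, and every negative prototype has
weight at least $\ell+1$. The singletons in $B_2\cup B_4$ are negative, so
Part~2 of Lemma~\ref{lem:level} gives $p\subseteq B_1\cup B_3$. Put
\[
 \mu=\min\{|p\cap B_1|,|p\cap B_3|\}.
\]

Suppose first that $\mu\leq2m/5$. Then $\ell\leq m+1+2m/5\leq0.36n$ for
$m\geq7$. Since $H_2(0.36)<0.943$, Corollary~\ref{cor:level} and \eqref{eq:K}
give
\[
 |S|\geq\frac{2^{0.057n-2}}{(m+1)^4}\geq2^{n/20}
\]
for all sufficiently large $m$.

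Now suppose that $\mu>2m/5$. Put $t=\lfloor\mu/2\rfloor$, so that
$t\geq n/20-1$, and $t\geq1$ for large $m$. Fix a $t$-subset $X_2$ of $B_2$.
Choose independently a uniformly random $(t-1)$-subset $X_1$ of $p\cap B_1$
and a uniformly random $t$-subset $X_3$ of $p\cap B_3$, and put
$x=X_1\cup X_2\cup X_3$. The block weights of $x$ are $(t-1,t,t,0)$, so $x$ is
negative. Moreover,
\[
 \dist(x,p)=\ell-(2t-1)+t=\ell-t+1.
\]
A prototype $q$ nearest to $x$ is negative, and so $\dist(x,q)\leq\ell-t$ and
$\wt q\geq\ell+1$. Consequently,
\[
 2|x\cap q|=\wt x+\wt q-\dist(x,q)\geq(3t-1)+(\ell+1)-(\ell-t)=4t.
\]
At most $t$ elements of $x\cap q$ lie in $B_2$, so the set
$T_q=q\cap(B_1\cup B_3)$ has at least $t$ elements.

Adding to $x$ a new element of $B_1$ or $B_3$ makes that block the leader, and
changes the value. Part~2 of Lemma~\ref{lem:level} therefore gives
$T_q\subseteq X_1\cup X_3$. Thus, for every outcome of the random choice, some
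prototype $q$ satisfies
\[
 |T_q|\geq t\qquad\text{and}\qquad T_q\subseteq X_1\cup X_3.
\]
A uniformly random $j$-subset of an $a$-set contains $r$ specified elements
with probability at most $(j/a)^r$. Each of $X_1$ and $X_3$ is at most half of
the set from which it is drawn. A fixed prototype therefore satisfies the two
displayed conditions with probability at most $2^{-t}$. By the union bound,
$|S|\geq2^t\geq2^{n/20-1}$.
\end{proof}

\begin{corollary}\label{cor:four}
If $f$ is a function of $n+1$ variables with $\BNN(f)\leq3$, then
$\BNN(\exists z\,f)\leq3(n+1)$. For every sufficiently large
$n\equiv2\pmod4$, there is a function $f$ of $n+1$ variables with $\BNN(f)=4$
and $\BNN(\exists z\,f)\geq2^{n/20-1}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:projection} to Proposition~\ref{prop:three} and
Theorem~\ref{thm:four}. In the second assertion, the first excludes
$\BNN(f)\leq3$.
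\end{proof}

\section{Conditioning and succinctness}
\label{sec:conditioning}

\subsection{The cost of fixing variables}

The case $k=1$ of the next theorem proves the conjecture of \v{C}epek and
Gli\v{s}i\'c on conditioning, with growth factor $n+1$.

\begin{theorem}[Conditioning]\label{thm:conditioning}
Let $f$ be a function on $\{0,1\}^k\times\cube$ with a given representation of
size $s$, and let $\rho\in\{0,1\}^k$. A representation of $f|_\rho$ of size at
most $s\,V(n,k)$ can be computed in time polynomial in $n+k$ and $s\,V(n,k)$.
\end{theorem}

\begin{proof}
Replace each prototype $(r,p)$ by the point $p$, with the same label and with
penalty $\dist(r,\rho)\leq k$. The penalised distance from $x$ to $p$ is the
distance from $(\rho,x)$ to $(r,p)$, so Lemma~\ref{lem:penalty} applies. The
algorithm lists the points of the $s$ balls in that lemma and evaluates $f$ at
each of them.
\end{proof}

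\begin{remark}\label{rem:dummy}
One could retain a forgotten or fixed variable as a coordinate on which the
new function does not depend. Adding such a coordinate cannot increase $\BNN$,
since we may append a zero to every prototype. By
Theorem~\ref{thm:conditioning}, it decreases $\BNN$ by a factor of at most
$n+1$. Forgetting thus remains exponential, and conditioning on one variable
remains polynomial, under this convention.
\end{remark}

The factor $V(n,k)$ is of the right order, even for representations of linear
size.

\begin{theorem}\label{thm:conditioning-lower}
Let $c$ be the integer with $4n\leq2^c<8n$, put $m=n-c$, and suppose that
$1\leq k<m$. There is a function $f$ on $\{0,1\}^k\times\cube$ with
\[
 \BNN(f)\leq11n\qquad\text{and}\qquad\BNN(f|_{0^k})\geq2n\binom mk.
\]
\end{theorem}

\begin{proof}
Write a point of $\cube$ as $(u,y)$, with $u\in\{0,1\}^c$ and $y\in\{0,1\}^m$,
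and again put $u^+=u\oplus e_1$. The subcube $u_1=0$ of $\{0,1\}^c$ has a
perfect matching with $2^{c-2}\geq n$ edges. Choose $m-1$ of them, denoted by
$a_ib_i$ for $1\leq i<m$. Also fix a point $x^*=(u^*,y^*)$ with $u^*_1=1$ and
$\wt{y^*}=k+1$. Take as prototypes:
\begin{enumerate}
 \item[(a)] the points $(0^k,u,0^m)$, for all $u$;
 \item[(b)] the points $(0^k,a_i,e_i)$ and $(0^k,b_i,e_{i+1})$, for
 $1\leq i<m$;
 \item[(c)] the points $(1^k,x)$ with $\dist(x,x^*)\leq1$.
\end{enumerate}
There are $2^c+2(m-1)+n+1\leq11n$ of them. Label each by its weight modulo
two. By Lemma~\ref{lem:parity}, they represent a function $f$.

Put $g=f|_{0^k}$, and let $E(x)$ be the distance from $(0^k,x)$ to the prototype
set. Then $g(x)\equiv\wt x+E(x)\pmod2$. In particular, every edge whose ends
have the same value of $E$ is bichromatic for $g$.

Let $E_0(u,y)$ be the distance from $(0^k,u,y)$ to the prototypes in (a) and
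(b). It equals $\wt y-1$ if $u=a_i$ and $y_i=1$, or if $u=b_i$ and $y_{i+1}=1$,
and it equals $\wt y$ in all other cases. The prototypes in (c) are at distance
at least $k$ from every point $(0^k,x)$. Hence $E=k$ wherever $E_0=k$. At $x^*$
and its neighbours we have $E_0\geq k$, so the prototypes in (c) give $E=k$
there too. Thus $x^*$ is an isolated point of $g$.

For $\wt y=k$, the subcube $C(y)=\{(u,y):u_1=1\}$ has $E=k$ throughout, so it
lies in one bichromatic component. Suppose that $y_i=0$ and $y_{i+1}=1$. Put
$y''=y\oplus e_i$ and $y'=y''\oplus e_{i+1}$. Every point of the path
\[
 (a_i^+,y),\quad(a_i,y),\quad(a_i,y''),\quad(b_i,y''),\quad(b_i,y'),\quad
 (b_i^+,y')
\]
has $E_0=k$, so $C(y)$ and $C(y')$ lie in the same component. Exchanges of
consecutive coordinates connect all vectors of weight $k$. A single component
therefore contains all the subcubes $C(y)$ with $\wt y=k$. It also contains
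$x^*$, which has a neighbour in one of them. By Corollary~\ref{cor:level},
every representation of $g$ has at least
$2^{c-1}\binom mk\geq2n\binom mk$ prototypes.
\end{proof}

\begin{corollary}\label{cor:conditioning}
For sufficiently large $n$ and $1\leq k\leq n/\log_2n$, the maximum of
$\BNN(f|_\rho)/\BNN(f)$, over functions $f$ on $\{0,1\}^k\times\cube$ and
$\rho\in\{0,1\}^k$, is $\Theta\bigl(\binom nk\bigr)$, with absolute implicit
constants.
\end{corollary}

\begin{proof}
For $k\leq n/3$, comparison with a geometric series gives
$V(n,k)\leq2\binom nk$. In the other direction, $c<\log_2n+3$, and so
\[
 \binom mk\Big/\binom nk=\prod_{j=m+1}^n\Bigl(1-\frac kj\Bigr)
 \geq\Bigl(1-\frac km\Bigr)^c\geq e^{-1}-o(1),
\]
uniformly in $k$. Now apply Theorems~\ref{thm:conditioning}
and~\ref{thm:conditioning-lower}.
\end{proof}

\subsection{Decision diagrams}

\v{C}epek and Gli\v{s}i\'c also conjectured that some functions with small
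representations have no polynomial-size free binary decision diagram (FBDD)
\cite[end of Section~3]{CG24}. This needs only a combination of known results,
and it holds for the more succinct language of circuits in decomposable
negation normal form (DNNF) \cite{DM02}.

\begin{proposition}\label{prop:dnnf}
For infinitely many $n$ there is a function of $n$ variables with
$\BNN=O(n)$ for which every DNNF, and hence every FBDD, has size
$2^{\Omega(n)}$.
\end{proposition}

\begin{proof}
Bova, Capelli, Mengel, and Slivovsky \cite{BCMS14} give an infinite family of
graphs $G$ of bounded degree such that, if $G$ has $n$ vertices, every DNNF for
$\bigwedge_{ij\in E(G)}(x_i\vee x_j)$ has size $2^{\Omega(n)}$. By
\cite[Proposition~6.9]{Ant26} with $t=2$, the function
$\bigvee_{ij\in E(G)}(x_i\wedge x_j)$ is represented by taking the edges as
positive prototypes and their endpoints as negative prototypes. Complementing
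every coordinate and exchanging the labels gives a representation of the first
function, of size at most $|E(G)|+n=O(n)$.
\end{proof}

\section{Real prototypes}
\label{sec:real}

A \emph{min-plus representation} of a non-constant function $f$ consists of two
non-empty lists $\mathcal L$ and $\mathcal R$ of affine forms with integer
coefficients such that, on $\cube$,
\[
 f(x)=1\quad\Longleftrightarrow\quad
 \min_{L\in\mathcal L}L(x)\leq\min_{R\in\mathcal R}R(x).
\]
This model is due to Hansen and Podolskii \cite{HP15}. Let $\MP(f)$ be the
least total number of forms.

DiCicco, Podolskii, and Reichman \cite{DPR25} convert a min-plus representation
into a nearest-neighbour representation in one more dimension; see also
\cite[Section~7]{Red26}. Their construction shows that the functions with
polynomial $\MP$ are the subfunctions of those with polynomial $\NN$. We remove
the extra dimension by treating two opposite facets of the cube separately. On
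each facet, the coordinate that is constant there takes over its role.

\begin{theorem}\label{thm:minplus}
Every non-constant Boolean function $f$ satisfies
\[
 \MP(f)\leq\NN(f)\leq2\MP(f).
\]
\end{theorem}

\begin{proof}
The first inequality is an observation of \cite{HLT22}. The prototypes may be
taken rational, because the defining inequalities are strict. Each function
$\lVert x-p\rVert_2^2-\lVert x\rVert_2^2$ is affine in $x$, and we may clear
denominators.

For the second, take a min-plus representation with $s$ forms. Replace each
$L\in\mathcal L$ by $2L$, labelled positive, and each $R\in\mathcal R$ by
$2R+1$, labelled negative. Call the resulting forms $F_1,\ldots,F_s$. At a cube
point $x$, forms with different labels take different values, and every
minimising form has label $f(x)$.

The substitution $\xi=2x-(1,\ldots,1)$ is a similarity of $\mathbb R^n$, so we
may work on $\{-1,1\}^n$. Write $\xi=(\xi_1,\xi')$. For $b\in\{-1,1\}$, the
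restriction of $F_j$ to the facet $\xi_1=b$ has the form
$c_{jb}-\langle w_j,\xi'\rangle$. For $\varepsilon>0$, give the label of $F_j$
to the two prototypes
\[
 p_{jb}=\bigl(b(2+\varepsilon c_{jb}),\ \varepsilon w_j\bigr),
 \qquad b\in\{-1,1\}.
\]
For $\xi\in\{-1,1\}^n$, expansion gives, as $\varepsilon\to0$,
\[
 \lVert\xi-p_{jb}\rVert_2^2=
 \begin{cases}
  n+2\varepsilon F_j(\xi)+O(\varepsilon^2),&\xi_1=b,\\
  n+8+O(\varepsilon),&\xi_1=-b.
 \end{cases}
\]
There are finitely many points and forms. Hence, for sufficiently small
$\varepsilon$, every prototype nearest to a cube point comes from a form that
is minimal there, and so has the correct label.

It remains to check that prototypes with different labels are distinct. For
small $\varepsilon$, the sign of the first coordinate determines $b$. If
$p_{ib}=p_{jb}$, then $F_i$ and $F_j$ agree on a facet, so they have the same
label.
\end{proof}

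In the notation of \cite{DPR25}, this proves that
$\mathsf{NN}=\overline{\mathsf{NN}}=\mathsf{mpPTF}(\infty)$. It also controls
both of our operations.

\begin{corollary}\label{cor:real}
For every Boolean function $f$ and every assignment $\rho$ to any number of its
variables,
\[
 \NN(f|_\rho)\leq2\NN(f)\qquad\text{and}\qquad
 \NN(\exists z\,f)\leq2\NN(f)^2.
\]
\end{corollary}

\begin{proof}
Constant functions need one prototype, so assume that the functions involved
are non-constant. Take a min-plus representation of $f$ with
$a=|\mathcal L|$, $b=|\mathcal R|$, and $a+b\leq\NN(f)$. Substituting $\rho$
into the forms gives $\MP(f|_\rho)\leq a+b$.

For forgetting we use the usual rule for adding tropical fractions. Let $L_z(x)$
and $R_z(x)$ be the minima of the two lists at $(z,x)$. Then
$(\exists z\,f)(x)=1$ exactly when
\[
 \min\{L_0(x)+R_1(x),\ L_1(x)+R_0(x)\}\leq R_0(x)+R_1(x).
\]
The left side is a minimum of $2ab$ forms and the right side a minimum of $b^2$
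forms, so $\MP(\exists z\,f)\leq(a+b)^2$. Both bounds now follow from
Theorem~\ref{thm:minplus}.
\end{proof}

The table compares the two kinds of prototype. Here $s$ is the original size
and $n$ is the number of remaining variables.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\small
\begin{tabular}{lll}
\textbf{Operation} & \textbf{Boolean prototypes} & \textbf{Real prototypes}\\
\hline
forget one variable, $s\leq3$ & at most $3(n+1)$ & at most $2s^2$\\
forget one variable, $s=4$ & can be $2^{\Omega(n)}$ & at most $2s^2$\\
forget one variable, $s\leq40n$ & can be $2^n$ & at most $2s^2$\\
fix $k\leq n/\log_2n$ variables & worst-case factor $\Theta\bigl(\binom nk\bigr)$
 & at most $2s$
\end{tabular}
\end{center}

\section{Open problems}
\label{sec:open}

\paragraph{Few prototypes.}
For fixed $s$, put
\[
 \gamma_s=\limsup_{n\to\infty}\frac1n\log_2
 \max\{\BNN(g):g:\cube\to\{0,1\},\ \WNN(g)\leq s\}.
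\]
Section~\ref{sec:few} shows that $\gamma_3=0$ and $\gamma_4\geq1/20$. We have not
optimised the second bound. What is $\gamma_4$, and does $\gamma_s$ tend to $1$?

\paragraph{Removing ties efficiently.}
Proposition~\ref{prop:three} gives one condition under which a weak
representation can be made unambiguous at polynomial cost. We do not know
whether a near-optimal representation of $\exists z\,f$ can always be found in
time polynomial in the sizes of the input and of an optimal output.

\paragraph{Real prototypes.}
It would be interesting to know the best constant in
Theorem~\ref{thm:minplus}, and whether the quadratic bound in
Corollary~\ref{cor:real} has the right order.

\begin{thebibliography}{99}

\bibitem{Ant26}
M. Anthony,
\emph{Counting and Covering in Nearest-Neighbour Representations of Boolean
Functions},
arXiv preprint, 2026, arXiv:2609.23094.

\bibitem{BCMS14}
S. Bova, F. Capelli, S. Mengel, and F. Slivovsky,
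\emph{A Strongly Exponential Separation of DNNFs from CNF Formulas},
arXiv preprint, 2014, arXiv:1411.1995.

\bibitem{CG24}
O. \v{C}epek and J. Gli\v{s}i\'c,
\emph{Boolean Nearest Neighbor Language in the Knowledge Compilation Map},
arXiv:2410.06332; conference version in Proceedings of the 22nd International
Conference on Principles of Knowledge Representation and Reasoning, 2025,
240--249. Conjectures and section numbers are cited from the preprint of
October 2024.

\bibitem{DM02}
A. Darwiche and P. Marquis,
\emph{A Knowledge Compilation Map},
Journal of Artificial Intelligence Research 17 (2002), 229--264.

\bibitem{DPR25}
M. DiCicco, V. Podolskii, and D. Reichman,
\emph{Nearest Neighbor Complexity and Boolean Circuits},
16th Innovations in Theoretical Computer Science Conference,
LIPIcs 325 (2025), 42:1--42:23; arXiv:2402.06740.

\bibitem{HLT22}
P. Hajnal, Z. Liu, and G. Tur\'an,
\emph{Nearest neighbor representations of Boolean functions},
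Information and Computation 285 (2022), 104879.

\bibitem{HP15}
K. A. Hansen and V. V. Podolskii,
\emph{Polynomial threshold functions and Boolean threshold circuits},
Information and Computation 240 (2015), 56--73.

\bibitem{Red26}
L. Redina,
\emph{Local Modifications of Nearest-Neighbor and Min-Plus Representations},
arXiv preprint, 2026, arXiv:2611.13787.

\end{thebibliography}
\end{document}
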